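\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\q}{\mathfrak q}
\newcommand{\tr}{\mathfrak t}
\newcommand{\lab}{\mathfrak l}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\Sf}{\mathcal S}
\newcommand{\Tg}{\mathbb T_g}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\vb}{v^\bullet}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{The topology of scaling limits of genus $g$ quadrangulations\\
by a first moment argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $g\ge1$. We give a short proof of Bettinelli's theorem that every
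subsequential scaling limit of uniform bipartite quadrangulations of genus $g$
is almost surely homeomorphic to the genus $g$ torus. We compare two exponents.
If the map has a bottleneck of rescaled size $\delta$, a uniform vertex falls
near it with probability at least of order $\delta^{9/2}$. Counting labeled
one-face maps shows that a uniform vertex is near a bottleneck with probability
at most of order $\delta^{5}$. Hence there are no bottlenecks, and a classical
theorem on regular convergence gives the topology. All estimates are discrete,
and neither the Brownian snake nor the planar case is used.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A \emph{map} of genus $g$ is a finite connected graph drawn on the closed
orientable surface $\Tg$ of genus $g$ so that its faces are open discs. Maps are
taken up to orientation-preserving homeomorphism, and are \emph{rooted} at a
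half-edge (an oriented edge) or, equivalently, at a corner. Let $\Q_n$ be the set
of rooted bipartite maps of genus $g$ with $n$ faces, all of degree $4$, and let
$\q_n$ be a uniform element of $\Q_n$. Bettinelli \cite{Bet10} showed that the
vertex set $V(\q_n)$, with its graph distance $d$ divided by $n^{1/4}$, converges
in law along subsequences for the Gromov--Hausdorff topology. Such a convergence
need not preserve the topology of a surface, since handles may collapse and necks
may be pinched.

In genus $0$, Le Gall and Paulin \cite{LGP} proved that the limits are spheres,
and Miermont \cite{Mie08} found a second proof based on Whyburn's regular
convergence. Both use Le Gall's analysis \cite{LG07} of the points of the
continuum random tree that are identified in the limit. Bettinelli \cite{Bet12}
settled the case $g\ge1$. He extended this analysis to continuum $g$-trees,
imported fine properties of the Brownian snake through a bijection of Chapuy, and
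concluded by regular convergence. Surfaces with a boundary are treated in
\cite{Bet16}. Bettinelli and Miermont \cite{BM} later proved that no extraction
is needed. Their method, which cuts the surface into planar pieces, gives another
proof of the topological result, starting from the corresponding results for the
Brownian plane and half-plane.

Each of these proofs requires a precise description of the limiting space. The
aim of this paper is to show that one can do without any.

\subsection{Main results}

The genus $g\ge1$ is fixed, and we write $N:=n^{1/4}$ throughout.

\begin{theorem}[Bettinelli \cite{Bet12}]\label{main}
Let $\q_\infty$ be the limit in law of $(V(\q_n),d/N)$ along some subsequence,
for the Gromov--Hausdorff topology. Then $\q_\infty$ is almost surely
homeomorphic to $\Tg$.
\end{theorem}

We deduce it from a statement about finite maps. An
\emph{$(\eta,\delta)$-bottleneck} of $\q\in\Q_n$ is a simple cycle $\gamma$ of
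$\q$, of diameter at most $\delta N$ for $d$, that does \emph{not} bound a disc
whose vertices all lie within distance $\eta N$ of $\gamma$. This covers both
small noncontractible cycles and small cycles surrounding a large disc.

\begin{theorem}\label{noneck}
For every $\eta>0$,
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\
\Pb\big(\q_n\text{ has an $(\eta,\delta)$-bottleneck}\big)=0 .
\]
\end{theorem}

Here is the idea. Once a base vertex $\vb$ is chosen, $\q_n$ is coded by a
one-face map labeled by the distances to $\vb$. The \emph{skeleton} of this map
is what remains after pruning every leaf but the root. It meets every
noncontractible cycle of $\q_n$, and every cycle that surrounds the root. Suppose
that $\q_n$ has a bottleneck, and draw $\vb$ and the root at random. Balls are
never too small, so with probability at least of order $\delta^{9/2}$, the vertex
$\vb$ is next to the bottleneck and the root is far behind it. The skeleton then
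carries a label of order at most $\delta N$. But the trees grafted on the
skeleton must keep positive labels, and this makes such a low label cost
$O(\delta^5)$. So bottlenecks have probability $O(\delta^{1/2})$.

Apart from textbook facts on random walks and surfaces, we quote three results:
the Chapuy--Marcus--Schaeffer bijection, the asymptotics of $|\Q_n|$, and Begle's
deterministic theorem on regular convergence.

Several ideas are borrowed. The passage from bottlenecks to topology is the
strategy of \cite{Mie08,Bet12}, and the decomposition into schemes comes from
\cite{CMS,Bet10}. That short loops through the base vertex are detected by the
least label of a skeleton was observed by Bouttier and Guitter \cite{BG} on the
sphere and by Guitter \cite{Gui} on the torus. They computed the limit laws of
the lengths of such loops, and our Lemma~\ref{green} is a rough form of their
formulas for chains of trees, which rest on \cite{BDG}. Miermont \cite{Mie13}
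uses lower bounds on the volume of balls to pass from uniformly chosen points to
exceptional ones, in his study of geodesics. What we add is the estimate of
Lemma~\ref{low}, valid in every genus and at fixed size, and the observation that
it suffices for the topology.

Section~\ref{secprel} sets up the coding. In Section~\ref{secneck}, we state two
estimates and derive Theorem~\ref{noneck} from them. Theorem~\ref{main} is proved
in Section~\ref{secreg}, and the two estimates in Section~\ref{secproofs}.

\section{Preliminaries}\label{secprel}

We always assume $n$ large. The letters $c$ and $C$ denote positive constants
that may change from line to line. They depend only on $g$ unless otherwise
stated.

\subsection{The Chapuy--Marcus--Schaeffer bijection}

A \emph{$g$-tree} is a rooted map $\tr$ of genus $g$ with one face. Its root
vertex is denoted by $\rho$. A \emph{labeling} is a function
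$\lab:V(\tr)\to\mathbb Z$ that varies by at most $1$ along each edge. Let $\T_n$
be the set of labeled $g$-trees with $n$ edges and $\lab(\rho)=0$. We number the
corners $0,1,\dots,2n$ along the face, both $0$ and $2n$ being the root corner.
We write $\tr(i)$ for the vertex at corner $i$, and $L(i):=\lab(\tr(i))$.

By \cite{CMS}, the set $\T_n\times\{-1,1\}$ is in bijection with the set of pairs
$(\q,\vb)$, where $\q\in\Q_n$ and $\vb\in V(\q)$. This bijection has the
following properties (for the last one, see \cite[Lemma~4]{Mie09}).
\begin{itemize}
\item[(B1)] The maps $\q$ and $\tr$ are drawn on the same surface, with
$V(\q)=V(\tr)\cup\{\vb\}$. They meet only at vertices, and $\rho$ is an end of
the root edge of $\q$.
\item[(B2)] For $v\in V(\tr)$, we have $d(\vb,v)=\lab(v)-\min\lab+1$.
\item[(B3)] For $i\le i'$, we have
$d(\tr(i),\tr(i'))\le L(i)+L(i')-2\min_{[i,i']}L+2$.
\end{itemize}

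Every element of $\Q_n$ has $4n$ half-edges and $n+2-2g\le n$ vertices. Hence
$\q_n$ remains uniform when it is re-rooted at a uniform half-edge. Moreover, if
$\vb$ is a uniform vertex of $\q_n$, then the corresponding labeled $g$-tree is
uniform in $\T_n$. Finally, $|\Q_n|\sim t_g\,12^nn^{5(g-1)/2}$ for some $t_g>0$
\cite{BC,CMS}, so that
\begin{equation}\label{count}
|\T_n|\ge c\,12^nN^{10g-6}.
\end{equation}

\subsection{Decomposition of a marked $g$-tree}

Mark $j\in\{1,2\}$ distinct corners of a $g$-tree, the first one being the root
corner. The vertices at these corners are also called marked. Delete unmarked
leaves until none is left. What remains is a one-face map $K$ of genus $g$, the
\emph{skeleton}. We record each mark by a dangling leg, which counts neither as
an edge nor in the degrees. If $K$ has $s$ edges, it then has $2s+j$ corners. The
marked $g$-tree is recovered, bijectively, by grafting a plane tree (possibly
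with no edge) in each of these corners.

The \emph{nodes} of $K$ are its marked vertices and its vertices of degree at
least $3$. They cut $K$ into paths, called \emph{chains}. Replacing each chain
with a single edge gives the \emph{scheme}. If there are $E$ chains, Euler's
formula shows that there are $E+1-2g$ nodes. Summing the degrees of the nodes
then gives
\begin{equation}\label{euler}
E\le 6g-3+\sum_{v\text{ marked}}(3-\deg v),
\end{equation}
where degrees are taken in $K$. In particular, there are finitely many schemes.

By a \emph{random tree}, we mean a Galton--Watson tree with offspring law
$(2^{-k-1})_{k\ge0}$, with a prescribed root label and independent label
increments uniform in $\{-1,0,1\}$. It equals a given labeled tree with $k$ edges
and that root label with probability $\frac12 12^{-k}$. For a labeled skeleton
$K$, let $\Pb_K$ be the law obtained by grafting independent random trees in its
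corners. Since $12^{-s}2^{2s+j}=2^j3^{-s}$, every nonnegative function $\Phi$
satisfies
\begin{equation}\label{weights}
12^{-n}\sum\Phi=2^j\sum_K3^{-s}\,\Eb_K\big[\Phi\,;\ n\text{ edges in total}\big].
\end{equation}
The left sum is over marked labeled $g$-trees with $n$ edges and the right one is
over labeled skeletons, the root label being arbitrary in both.

\subsection{Random walk estimates}

Let $F_r$ be the total number of edges of $r\ge1$ independent random trees. By
the contour coding, $2F_r+r$ is distributed as the hitting time of $-r$ by a
simple random walk. The hitting time theorem and Stirling's formula give, for
$t\ge r$ with the parity of $r$,
\begin{equation}\label{forest}
\Pb(2F_r+r=t)=\frac rt\,2^{-t}\binom{t}{(t-r)/2}
\le\frac Ct\,e^{-cr^2/t}\le\frac C{r^2}.
\end{equation}

A \emph{Motzkin walk} has independent steps uniform in $\{-1,0,1\}$. The factor
$3^{-s}$ in \eqref{weights} is thus the probability that such walks reproduce the
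labels along the chains. We need three standard facts.
\begin{itemize}
\item[(W1)] The displacement after $k\ge1$ steps takes any given value with
probability at most $Ck^{-1/2}$. Its absolute moment of order $p$ is at most
$C_p\,k^{p/2}$.
\item[(W2)] For $x\ge m$, the mean number of visits to $x$ before the walk goes
below $m$ is at most $3(x-m+1)$. Indeed, starting from $x$, the probability of
reaching $m-1$ before being at $x$ again is $1/(3(x-m+1))$.
\item[(W3)] The time $\tau$ needed to go down by $h\ge1$ satisfies
$\Eb[\tau^{-2}]\le8h^{-4}$. Indeed, $\Pb(\tau\le t)\le e^{-h^2/2t}$ by
Hoeffding's maximal inequality, and we integrate this against $2t^{-3}\,dt$.
\end{itemize}

\section{Absence of bottlenecks}\label{secneck}

\subsection{Two estimates}

\begin{definition}
Let $A\ge1$. A map $\q\in\Q_n$ is \emph{$A$-tame} if $N/A\le\diam\q\le AN$ and
if, for all $x\in V(\q)$ and $9/N\le r\le1$, the closed ball $B(x,rN)$ contains
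at least $r^{9/2}n/A$ vertices.
\end{definition}

\begin{lemma}\label{tame}
For every $\kappa>0$, there exists $A$ such that $\q_n$ is $A$-tame with
probability at least $1-\kappa$ for all large $n$.
\end{lemma}

Bounds of this kind are well known, and are usually read off the scaling limit of
the labels \cite{Bet10}. We will give a direct proof. The next lemma is the key
one. In it, $\vb$ is a uniform vertex of $\q_n$, and $K_n$ is the skeleton of the
corresponding $g$-tree, with only the root corner marked.

\begin{lemma}\label{low}
Let $0<\eta\le1\le A$. There exists $C=C(g,\eta,A)$ such that, for all large $n$
and all integers $1\le m\le\eta N/2$,
\[
\Pb\big(d(\vb,V(K_n))\le m,\ \ d(\vb,\rho)\ge\eta N,\ \ \diam\q_n\le AN\big)
\le C\,(m/N)^5 .
\]
\end{lemma}

Both lemmas are proved in Section~\ref{secproofs}.

\subsection{Proof of Theorem \ref{noneck}}

Fix $\kappa>0$ and take $A$ as in Lemma~\ref{tame}. Decreasing $\eta$ only
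creates more bottlenecks, so we may assume that $\eta\le1/(3A)$. Let
$0<\delta\le\eta/8$, and let $\mathcal B$ be the event that $\q_n$ is $A$-tame
and has an $(\eta,\delta)$-bottleneck. On $\mathcal B$, choose such a bottleneck
$\gamma$ and a vertex $x$ of $\gamma$.

The cycle $\gamma$ bounds at most one disc, since the surface is not a sphere. If
it bounds one, this disc contains a vertex $y$ with $d(y,\gamma)>\eta N$, by the
definition of a bottleneck. If it bounds none, let $y$ be any vertex with
$d(y,\gamma)>\eta N$. There is one because $\diam\q_n\ge N/A>(2\eta+\delta)N$.

Now choose independently a uniform vertex $\vb$ and a uniform half-edge. Re-root
the map at this half-edge and apply the bijection to the resulting pointed map,
which is uniform. Let $\mathcal E$ be the event that $\mathcal B$ holds, that
$\vb\in B(x,\delta N)$, and that the origin of the new root lies in
$B(y,\eta N/4)$. Every vertex is the origin of some half-edge, so tameness gives
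\begin{equation}\label{lower}
\Pb(\mathcal E)\ge\frac{\delta^{9/2}}{A}\cdot\frac{(\eta/4)^{9/2}}{4A}\;
\Pb(\mathcal B).
\end{equation}

Suppose that $\mathcal E$ holds. By (B1), we have
$d(y,\rho)\le\eta N/4+1<d(y,\gamma)$, so a geodesic from $y$ to $\rho$ avoids
$\gamma$. Consequently, if $\gamma$ bounds a disc, then $\rho$ lies in that disc.
We also have
\[
d(\vb,\rho)\ge d(x,y)-d(y,\rho)-d(x,\vb)\ge\eta N/2 .
\]

We claim that $\gamma$ passes through a vertex of $K_n$. If not, then by (B1) it
lies in the unique face of $K_n$, which is an open disc. By the
Jordan--Sch\"onflies theorem, $\gamma$ bounds a closed disc inside this face.
That disc misses $\rho\in K_n$, a contradiction.

It follows that $d(\vb,V(K_n))\le2\delta N$. Lemma~\ref{low}, applied with
$\eta/2$ in place of $\eta$ and with $m=\lfloor2\delta N\rfloor$, yields
$\Pb(\mathcal E)\le C\delta^5$, where $C=C(g,\eta,A)$. Together with
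\eqref{lower}, this gives $\Pb(\mathcal B)\le C\delta^{1/2}$ for large $n$. The
upper limit in Theorem~\ref{noneck} is therefore at most
$\kappa+C\delta^{1/2}$. Let $\delta\to0$, and then $\kappa\to0$. \qed

\section{$1$-regularity and the topology of the limit}\label{secreg}

\subsection{Regular convergence}

\begin{definition}
A metric space is \emph{$(\eps,\delta)$-regular} if each loop of diameter at most
$\delta$ is null-homotopic within its closed $\eps$-neighborhood. A sequence of
spaces is \emph{$1$-regular} if, for every $\eps>0$, there exists $\delta>0$ such
that all but finitely many of its terms are $(\eps,\delta)$-regular.
\end{definition}

This notion goes back to Whyburn \cite{Why}. The following statement is Begle's
theorem \cite[Theorem~7]{Beg}, in the Gromov--Hausdorff language of
\cite[Section~2]{Mie08} and \cite{Bet12}.

\begin{proposition}[Begle]\label{begle}
Consider a $1$-regular sequence of compact geodesic spaces homeomorphic to $\Tg$.
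If it converges in the Gromov--Hausdorff sense to a space $X$ with more than one
point, then $X$ is homeomorphic to $\Tg$.
\end{proposition}

\subsection{From maps to surfaces}

We use a variant of the construction of \cite{Mie08}. Give length $1$ to the
edges of $\q\in\Q_n$, and fill each face with a round hemisphere whose equator
has length $4$. This produces a compact geodesic space homeomorphic to $\Tg$, in
which closed faces have diameter at most $2$. A hemisphere offers no shortcut
between points of its equator, so the distance between vertices is still $d$. Let
$\Sf(\q)$ be this space with its distance divided by $N$. It is at
Gromov--Hausdorff distance at most $2/N$ from $(V(\q),d/N)$.

\begin{lemma}\label{loops}
Suppose that $\q\in\Q_n$ has no $(\eta,\delta)$-bottleneck, where $\eta N\ge4$
and $\delta N\ge8$. Then $\Sf(\q)$ is $(2\eta,\delta/2)$-regular.
\end{lemma}

\begin{proof}
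We measure distances before rescaling. Let $\lambda$ be a loop of diameter at
most $\delta N/2$, and let $Y$ be the union of the closed faces that it meets.
This is a connected cell complex of diameter at most $\delta N/2+4\le\delta N$.
Inside $Y$, the loop $\lambda$ is homotopic to a loop made of edges, hence to a
product of conjugates of simple cycles of $Y$. None of these cycles is a
bottleneck, so each of them bounds a disc whose vertices are within $\eta N$ of
$Y$. These discs are unions of closed faces, so they lie within
$\eta N+4\le2\eta N$ of $\lambda$. The loop $\lambda$ is null-homotopic in the
union of $Y$ and of these discs.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $\kappa>0$. By Theorem~\ref{noneck} and Lemma~\ref{loops}, for each $i\ge1$
there exist $\delta_i>0$ and $n_i$ such that, for all $n\ge n_i$, the space
$\Sf(\q_n)$ is $(1/i,\delta_i)$-regular with probability at least
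$1-\kappa2^{-i}$. Let $R_n$ be the set of spaces $\Sf(\q)$, $\q\in\Q_n$, that are
$(1/i,\delta_i)$-regular for every $i$ such that $n_i\le n$. Then
$\Pb(\Sf(\q_n)\in R_n)\ge1-\kappa$.

Let $\mathcal F_k$ be the Gromov--Hausdorff closure of $\bigcup_{n\ge k}R_n$.
Along our subsequence, $\Sf(\q_n)$ converges in law to $\q_\infty$, so the
portmanteau theorem gives $\Pb(\q_\infty\in\mathcal F_k)\ge1-\kappa$. The sets
$\mathcal F_k$ decrease, so $\q_\infty\in\bigcap_k\mathcal F_k$ with probability
at least $1-\kappa$.

Any $X\in\bigcap_k\mathcal F_k$ is the limit of a sequence $X_k\in R_{n(k)}$ with
$n(k)\to\infty$, and such a sequence is $1$-regular by construction. Each $X_k$
contains a noncontractible loop, so $\diam X_k>\delta_1$ for large $k$, and $X$
is not a point. By Proposition~\ref{begle}, $X$ is homeomorphic to $\Tg$. As
$\kappa$ is arbitrary, the theorem follows. \qed

\section{Proofs of the two estimates}\label{secproofs}

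\subsection{Proof of Lemma \ref{tame}}

Let $(\tr,\lab)$ be the uniform element of $\T_n$ that codes $(\q_n,\vb)$. We
show that $L$ is H\"older continuous, and then apply (B3).

\medskip\noindent\emph{Step 1: moments.} We claim that, for $p\ge1$ and
$1\le k\le n$,
\begin{equation}\label{moment}
\Eb\,|L(k)|^p\le C\,N^p\,(k/n)^{p/4-1},
\end{equation}
where constants may depend on $p$. Mark the corners $0$ and $k$ and apply
\eqref{weights}. We may assume that $u:=\tr(k)$ differs from $\rho$, since
otherwise $L(k)=0$. The two legs cut the contour of the skeleton into two arcs,
with $r$ and $r'$ corners respectively, where $r+r'=2s+2$. The $g$-tree has $n$
edges and its second mark at corner $k$ exactly when the forests on these arcs
satisfy $2F_r+r=k+1$ and $2F_{r'}+r'=2n-k+1$. By \eqref{forest}, and since
$k\le n$, this has probability at most
\begin{equation}\label{twoforests}
\frac C{kn}\,e^{-cr^2/k}\,e^{-cs^2/n}.
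\end{equation}

Fix the scheme. The first arc contains a simple path from $\rho$ to $u$ in the
scheme, which we extend into a spanning tree $T$. This leaves $2g$ chains outside
$T$. Fix also the lengths $s_e$ of the chains, and sum $3^{-s}|\lab(u)|^p$ over
the labelings of the skeleton with $\lab(\rho)=0$. Along the chains of $T$, the
labels follow free Motzkin walks, and $u$ is reached in at most $r$ steps. Each
of the other chains has a prescribed displacement. By (W1), the sum is at most
$Cr^{p/2}\prod_{e\notin T}s_e^{-1/2}$.

We multiply this by \eqref{twoforests}, and use $r^{p/2}e^{-cr^2/k}\le Ck^{p/4}$
and $s^2\ge\sum_es_e^2$. Summing over $s_e$ then yields a factor $CN^2$ if
$e\in T$, and a factor $CN$ otherwise. As $E\le6g+1$ by \eqref{euler}, we obtain
\[
12^{-n}|\T_n|\ \Eb\,|L(k)|^p\le\frac{Ck^{p/4}}{kn}\,N^{2(4g+1)+2g}
=C\,n\,k^{p/4-1}N^{10g-6}.
\]
With \eqref{count}, this is \eqref{moment}.

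\medskip\noindent\emph{Step 2: chaining.} Moving the root of $\tr$ by $i$ corners
and shifting the labels accordingly is a bijection of $\T_n$. Hence $L(i+k)-L(i)$
has the law of $L(k)$. With $p=108$, Markov's inequality gives, for $b>0$,
\[
\Pb\big(|L(i+k)-L(i)|>bN(k/n)^{2/9}\big)\le Cb^{-108}(k/n)^2 .
\]
Sum this over the dyadic intervals $[i,i+k]\subseteq[0,2n]$, those for which
$k\le n$ is a power of $2$ and $i$ is a multiple of $k$. The total is at most
$Cb^{-108}$. Every integer interval of length at most $n$ is a concatenation of
dyadic intervals, with at most two of each length. So there is $H\ge1$,
independent of $n$, such that with probability at least $1-\kappa/2$,
\begin{equation}\label{holder}
|L(i)-L(i')|\le HN\big(|i-i'|/n\big)^{2/9}\qquad\text{whenever }|i-i'|\le n .
\end{equation}

Suppose that \eqref{holder} holds. Then $|L|\le HN$, and $\diam\q_n\le4HN+2$ by
(B2). Next, let $x\in V(\q_n)$ and $9/N\le r\le1$. Choose $i$ with
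$d(x,\tr(i))\le1$, and an integer interval $I\subseteq[0,2n]$ containing $i$, of
length $k:=\lfloor(r/3H)^{9/2}n\rfloor$. By (B3) and \eqref{holder}, every
$\tr(i')$ with $i'\in I$ is within $2rN/3+3\le rN$ of $x$. During $I$, the
contour follows at least $k/2$ distinct edges. They form a connected subgraph of
$\tr$, which has at most $2g$ independent cycles. Therefore
\[
|B(x,rN)|\ge\max\Big(1,\ \frac k2+1-2g\Big)\ge\frac{k+1}{4g+1}
\ge\frac{r^{9/2}\,n}{(4g+1)(3H)^{9/2}} .
\]

\medskip\noindent\emph{Step 3: the diameter is not small.} Let $h\ge1$. If
$\diam\q_n\le h$, then all labels lie in $[-h,h]$ by (B2). Apply \eqref{weights}
with only the root corner marked. By \eqref{forest} with $t=2n+1$, the
$\Pb_K$-probability of having $n$ edges is at most $C/n$. By \eqref{euler}, there
are at most $6g-1$ chains, and at most $4g-1$ nodes besides $\rho$. Each of these
nodes has at most $Ch$ possible labels. Given these labels, the sum over the
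lengths and labels of a chain is at most $Ch$, by (W2). With \eqref{count}, we
get
\[
\Pb(\diam\q_n\le h)\le\frac{Cn^{-1}h^{10g-2}}{N^{10g-6}}=C\,(h/N)^{10g-2}.
\]
For $h=N/A$ with $A$ large, this is at most $\kappa/2$. Increasing $A$ so that it
also accounts for the bounds of Step~2 completes the proof. \qed

\subsection{The weight of a chain}

For a function $\varphi$, write
$\overline\varphi(x):=\frac13(\varphi(x-1)+\varphi(x)+\varphi(x+1))$. Set
\[
w(x):=\frac{x(x+3)}{(x+1)(x+2)},\qquad f(x):=\frac1{x(x+3)^2}.
\]
The function $w$ comes from \cite{BDG}. Direct computation gives
\begin{equation}\label{identities}
w(x)=\frac1{2-\overline w(x)}\quad(x\ge1),\qquad
w(x)\,\overline{wf}(x)=\frac1{(x+1)^2(x+4)}\le f(x)\quad(x\ge2).
\end{equation}
The last inequality holds because $(x+1)^2(x+4)=x(x+3)^2+4$.

A random tree with root label $x\ge1$ has only positive labels with probability
at most $w(x)$. To see this, let $w_k(x)$ be the probability that it has only
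positive labels and height less than $k$, and set $w_k(0)=0$. Then $w_0=0$ and
$w_{k+1}=1/(2-\overline{w_k})$ on the positive integers. So $w_k\le w$ by
induction, and the claim follows because the tree is almost surely finite.

Fix an integer $m\ge1$. Give the weight $\frac13w(x)w(x')$ to a step from $x$ to
$x'\in\{x-1,x,x+1\}$, and give a path the product of the weights of its steps.
Let $G(x,y)$ be the total weight of the paths from $x$ to $y$, of any length
including $0$, that stay in $[m,\infty)$. Reversing paths shows that $G$ is
symmetric.

\begin{lemma}\label{green}
For $m\le x\le y$, we have $G(x,y)\le48\,(x-m+1)\,(x/y)^3$.
\end{lemma}

\begin{proof}
Cut a path from $y$ to $x$ at its first visit to $x$. The second relation in
\eqref{identities} says that $f$ is superharmonic for our weights. Iterating it,
we see that the first parts have total weight at most $f(y)/f(x)\le16(x/y)^3$.
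The second parts have total weight $G(x,x)$, which is at most $3(x-m+1)$ by (W2),
since $w\le1$.
\end{proof}

\subsection{Proof of Lemma \ref{low}}

The idea is to cut the skeleton at its lowest vertex. The path from there to the
root costs $(m/N)^3$, and a second chain leaving this vertex costs another
$(m/N)^2$. The constraint on the total size is absorbed by trees with high
labels. In this proof, constants may depend on $\eta$ and $A$, and $M:=2AN$.

\medskip\noindent\emph{Step 1: reduction.} Consider a labeled $g$-tree that
realizes the event of the lemma. Label its vertices by their distance to $\vb$,
and then shift all labels upward so that the least label on the skeleton is
exactly $m$. By (B2), no information is lost. All labels now lie in $[1,M]$, and
$\lab(\rho)\ge\eta N\ge2m$. Choose a vertex $u$ of the skeleton with $\lab(u)=m$,
and mark a corner at $u$. This leaves the skeleton unchanged, and makes $u$ a
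node. Since $u\ne\rho$, we have $\deg u\ge2$.

By \eqref{count} and \eqref{weights}, it is enough to prove that
\begin{equation}\label{goal}
\sum_K3^{-s}\,\Pb_K\big(n\text{ edges, all labels positive}\big)
\le C\,m^5N^{10g-11},
\end{equation}
where $K$ ranges over the skeletons with two marks, at $\rho$ and $u$, that have
labels in $[m,M]$ and satisfy $\lab(u)=m$, $\lab(\rho)\ge\eta N$ and
$\deg u\ge2$. We may fix the scheme. By \eqref{euler}, it satisfies $E\le6g$. Let
$\pi$ be a simple path from $u$ to $\rho$ in the scheme.

\medskip\noindent\emph{Step 2: summing over the chains.} Fix the labels of the
nodes. For a chain $e$ with end labels $x_e\le y_e$, set
\[
a_e:=x_e-m+1,\qquad b_e:=(x_e/y_e)^3 .
\]
The labels increase by at least $\eta N/2$ along $\pi$, so we can choose a chain
$e_*$ whose end labels $x<y$ satisfy $y-x\ge\eta N/(12g)$. Let
$z:=\lceil(x+y)/2\rceil$, so that $y-z\ge cN$ and $z\ge y/2$. Follow $e_*$ from
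its end labeled $y$, and let $\tau$ be the number of edges crossed until the
label $z$ first appears.

With each edge of $K$, associate the two corners that precede its two sides in
the contour. There is one at each end of the edge, and no corner is used twice.
Call \emph{free} the $2\tau$ trees in the corners associated with the first
$\tau$ edges of $e_*$. We drop the positivity constraint for the free trees.
Given all the other trees, they bring the total number of edges to exactly $n$
with probability at most $C\tau^{-2}$, by \eqref{forest}. Hence
\[
\Pb_K\big(n\text{ edges, all labels positive}\big)
\le C\tau^{-2}\prod w(\lab(v))\,w(\lab(v')),
\]
where the product is over the remaining edges $vv'$ of $K$.

Multiply by $3^{-s}$, and sum over the lengths and inner labels of the chains. By
Lemma~\ref{green}, a chain $e\ne e_*$ contributes at most
$G(x_e,y_e)\le Ca_eb_e$. By (W3) and the same lemma, $e_*$ contributes at most
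\[
8(y-z)^{-4}\,G(x,z)\le CN^{-4}a_{e_*}b_{e_*}.
\]
Therefore \eqref{goal} will follow from
\begin{equation}\label{goal2}
Z:=\sum\ \prod_ea_eb_e\le C\,m^5N^{10g-7},
\end{equation}
where the sum is over the labels in $[m,M]$ of the $E-2g$ nodes other than $u$,
subject to $\lab(\rho)\ge\eta N$.

\medskip\noindent\emph{Step 3: summing over the nodes.} We always have $b_e\le1$
and $a_e\le M$, and $a_e=1$ if $e$ is incident to $u$. Telescoping along $\pi$
gives
\[
\prod_{e\in\pi}b_e\le\big(m/\lab(\rho)\big)^3\le C(m/N)^3 .
\]

Suppose first that $\deg u\ge3$. Then $E\le6g-1$ by \eqref{euler}, and at least
two chains are incident to $u$. Thus
\[
Z\le C(m/N)^3\,M^{E-2}\,M^{E-2g}\le C\,m^3N^{10g-7}.
\]

Suppose now that $\deg u=2$. As the scheme is connected and $u\ne\rho$, two
distinct chains end at $u$. One of them, say $e_1$, does not belong to $\pi$. Let
$v$ be its other end, so that $b_{e_1}=(m/\lab(v))^3$. There is a chain $e_2$,
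not incident to $u$, with $a_{e_2}\le C\lab(v)$. Indeed, if $v\ne\rho$, then
$\deg v\ge3$, so $v$ is incident to a chain that avoids $u$, and we take this
chain. If $v=\rho$, then $M\le C\lab(v)$, so any chain that avoids $u$ will do;
there is one because $E\ge2g+1\ge3$. Summing separately over the label of $v$,
and using $E\le6g$, we get
\[
Z\le C(m/N)^3\,M^{E-3}\,M^{E-2g-1}\sum_{\ell\ge m}\ell\,\Big(\frac m\ell\Big)^3
\le C\,m^5N^{10g-7}.
\]
In both cases \eqref{goal2} holds, and the lemma is proved. \qed

\end{document}
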